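# A short proof of the covert capacity under sub-exponential random slot selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Arumugam and Bloch determined, up to a factor $\sqrt2$, the covert capacity of binary-input and Gaussian channels when the transmitter hides in one of sub-exponentially many slots. They conjectured that their upper bound is tight. We give a short, self-contained proof that treats both channels at once and also proves the conjecture. Reliability and covertness follow from the same three-term conditional expectation. The only estimates needed are the means and variances of two log-likelihood ratios.

## 1. Setting and results

### The model

We use the model of [1], with natural logarithms. Alice sends symbols from $\mathcal X$ over a memoryless channel, and the symbol $0$ means silence. On input $x$, the receiver Bob observes an output with law $P_x$, and the warden Willie observes one with law $Q_x$. The letter $W$ stands for either $P$ or $Q$. There are two cases.

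* **Binary.** Here $\mathcal X=\{0,1\}$, the output alphabets are finite, $P_1\ll P_0$, $Q_1\ll Q_0$ and $Q_1\ne Q_0$. We discard outputs that never occur and put
$$D_W=\mathrm{KL}(W_1\|W_0),\qquad \chi_W=\sum_u\frac{(W_1(u)-W_0(u))^2}{W_0(u)}.$$
* **Gaussian.** Here $\mathcal X=\mathbb R$ and $W_x=\mathcal N(x,\sigma_W^2)$. We put
$$D_W=\frac1{2\sigma_W^2},\qquad \chi_W=\frac1{2\sigma_W^4}.$$

Time consists of $L=L_n$ slots of length $n$. The sub-exponential regime is $L\to\infty$ with $\log L=o(n)$. Throughout,
$$s=\sqrt{n\log L}.$$

A code consists of $M$ publicly known words in $\mathcal X^n$ and a decoder. Alice draws a message $m$ and a slot $t$, independently and uniformly. She sends word $m$ in slot $t$ and is silent elsewhere. Neither Bob nor Willie knows $t$. Let $\varepsilon$ be Bob's probability of decoding $m$ incorrectly. Let $\widehat Q$ be the law of Willie's whole observation, and let $V$ be its total variation distance from the silent law $Q_0^{nL}$.

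Fix $\delta\in(0,1)$. The covert capacity $C$ is the supremum of $\lim(\log M)/s$ over sequences of codes with $\varepsilon\to0$ and $\lim V\le\delta$.

### Previous results

Bash, Goeckel and Towsley [2] found the scale $\sqrt{n\log L}$ for Gaussian channels. Arumugam and Bloch [3] studied keyless asynchronous codes, and Dani, Ramaiyan and Jalihal [4] treated exponentially many slots. Define
$$C^*=D_P\sqrt{2/\chi_Q},$$
which equals $\sigma_Q^2/\sigma_P^2$ in the Gaussian case. The two main theorems of Wang, Arumugam and Bloch [1, Section III], one for each case, state that
$$C^*/\sqrt2\le C\le C^*\qquad\text{if } D_P>D_Q .$$
They conjecture that $C=C^*$. To my knowledge these are the best previous bounds, and the proof in [1] is the only previous proof of them.

### What is new

**Theorem 1.** *The following hold in both cases.*

*(a) If $D_P>D_Q$ and $0<r<C^*$, there are codes with $M=\lceil e^{rs}\rceil$ and $\varepsilon+V\to0$.*

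*(b) If $r>C^*$, every sequence of codes with $n\to\infty$ and $M\ge e^{rs}$ has $\liminf(\varepsilon+V)\ge1$.*

*In particular, if $D_P>D_Q$, then $C=C^*$ for every $\delta\in(0,1)$.*

Theorem 1 contains both main theorems of [1] under the same hypotheses, and it closes their gap. Its complete proof is Sections 2–4, which quote no coding theorem or exponential tail bound. Section 5 compares the proofs. Section 6 is a supplement, not needed for Theorem 1. It sharpens the additional result of [1] on relative entropy and secret keys.

### Sources of the ideas

Analysing a posterior-sampling decoder by Jensen's inequality is due to Yassaee, Aref and Gohari [5]. Yassaee [6] applied the same step to the Bhattacharyya coefficient, and Hou and Kramer [7] used it for relative entropy. The converse keeps the outline of [1, 2, 8]: Willie scans the slots, and the codewords are split by energy. The bound for low-energy words is the classical strong-converse argument going back to Wolfowitz [9].

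Two choices make the proof short. We take all likelihood ratios relative to silence and average over the other messages and the other slots in a single step. We also let Willie scan with the likelihood ratio that already appears in the achievability proof, so one lemma serves both directions.

## 2. Two laws of large numbers

Fix a constant $a>0$ and put $\alpha=a\sqrt{(\log L)/n}$. Then
$$\alpha\to0,\qquad n\alpha=as,\qquad n\alpha^2=a^2\log L\to\infty,\qquad \log L=o(s).$$
We always take $n$ large. Implied constants depend only on the channels and on $a$.

Let $\pi$ be the input law $\mathrm{Bernoulli}(\alpha)$ in the binary case and $\mathcal N(0,\alpha)$ in the Gaussian case. Fix $W\in\{P,Q\}$ and drop the subscript from $D,\chi,\sigma$. Let $\overline W$ be the output law when the input has law $\pi$. For a word $\mathbf x\in\mathcal X^n$, write $W_{\mathbf x}=\prod_iW_{x_i}$ and define
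$$\Lambda_{\mathbf x}=\frac{dW_{\mathbf x}}{dW_0^n},\qquad \overline\Lambda=\frac{d\overline W^{\,n}}{dW_0^n},\qquad \rho(\mathbf x)=\frac1{n\alpha}\sum_{i=1}^nx_i^2 .$$
Both likelihood ratios have mean $1$ on a silent slot. The average of $\Lambda_{\mathbf x}$ over $\mathbf x\sim\pi^n$ is $\overline\Lambda$.

**Lemma 2.** *Let $\mathbf U\sim W_{\mathbf x}$ and $\rho=\rho(\mathbf x)$. Then*
$$\frac{\log\Lambda_{\mathbf x}(\mathbf U)}{s}=aD\rho+(1+\rho)\eta,\tag{1}$$
$$\frac{\log\overline\Lambda(\mathbf U)}{\log L}=a^2\chi\left(\rho-\tfrac12\right)+(1+\rho)\bar\eta,\tag{2}$$
*where $\eta,\bar\eta\to0$ in probability, uniformly in $\mathbf x\in\mathcal X^n$.*

*Proof.* We first check two facts about a single output $u\sim W_x$.

(i) $\log\frac{dW_x}{dW_0}(u)$ has mean $Dx^2$ and variance $O(x^2)$.

(ii) $\log\frac{d\overline W}{dW_0}(u)$ has mean $\chi(\alpha x^2-\alpha^2/2)+O(\alpha^2x^2+\alpha^3)$ and variance $O(\alpha^2(1+x^2))$.

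In the binary case (i) is immediate. For (ii), put $\psi=W_1/W_0-1$. This function is bounded, with $\mathbb E_{W_0}\psi=0$ and $\mathbb E_{W_0}\psi^2=\mathbb E_{W_1}\psi=\chi$. So (ii) follows from
$$\log\frac{d\overline W}{dW_0}=\log(1+\alpha\psi)=\alpha\psi-\tfrac12\alpha^2\psi^2+O(\alpha^3).$$

In the Gaussian case the logarithm in (i) is $(xu-x^2/2)/\sigma^2$, which gives (i). The logarithm in (ii) is
$$\frac{\alpha u^2}{2\sigma^2(\sigma^2+\alpha)}-\frac12\log\Big(1+\frac\alpha{\sigma^2}\Big)=\big(\chi\alpha+O(\alpha^2)\big)(u^2-\sigma^2)-\tfrac12\chi\alpha^2+O(\alpha^3),$$
where the $O$-terms do not depend on $u$. Since $u^2-\sigma^2$ has mean $x^2$ and variance $2\sigma^4+4\sigma^2x^2$, this gives (ii).

Now sum over the $n$ independent outputs, using $\sum_i x_i^2=\rho n\alpha$. The variable $\log\Lambda_{\mathbf x}(\mathbf U)$ has mean $D\rho n\alpha$ and variance $O(\rho n\alpha)$. The variable $\log\overline\Lambda(\mathbf U)$ has mean $n\alpha^2[\chi(\rho-\frac12)+O(\alpha(1+\rho))]$ and variance $O(n\alpha^2(1+\rho))$. Hence the errors defined by (1) and (2) satisfy
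$$\mathbb E\eta^2=O(1/s),\qquad \mathbb E\bar\eta^2=O(\alpha^2+1/\log L).$$
Chebyshev's inequality finishes the proof. ∎

If $\mathbf X\sim\pi^n$, then $\rho(\mathbf X)$ has mean $1$ and variance $O(1/(n\alpha))$, so it tends to $1$ in probability. Let $\mathbf U$ be the output for input $\mathbf X$. Lemma 2 then gives
$$\frac{\log\Lambda_{\mathbf X}(\mathbf U)}{s}\to aD,\qquad \frac{\log\overline\Lambda(\mathbf U)}{\log L}\to\frac{a^2\chi}2\qquad\text{in probability.}\tag{3}$$
The rest of the proof of Theorem 1 does not distinguish the two cases.

## 3. Achievability: proof of Theorem 1(a)

Take $a$ slightly larger than $r/D_P$, so that
$$aD_Q<r<aD_P,\qquad a^2\chi_Q/2<1.\tag{4}$$
Draw $M=\lceil e^{rs}\rceil$ codewords $\mathbf X_1,\dots,\mathbf X_M$ independently from $\pi^n$.

**A conditional expectation.** Consider either observer, with channel $W$ and slot outputs $\mathbf U_1,\dots,\mathbf U_L$. Given the codebook and the pair $(m,t)$, the whole observation has density $\Lambda_{\mathbf X_m}(\mathbf U_t)$ with respect to $W_0^{nL}$. Put
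$$S=\sum_{m=1}^M\sum_{t=1}^L\Lambda_{\mathbf X_m}(\mathbf U_t).$$
Given only the codebook, the observation therefore has density $S/(ML)$, and the posterior probability of $(m,t)$ is $\Lambda_{\mathbf X_m}(\mathbf U_t)/S$.

Expectations below include the random codebook. By symmetry we may compute them assuming that Alice sends message $1$ in slot $1$. Abbreviate $\Lambda=\Lambda_{\mathbf X_1}(\mathbf U_1)$ and $\overline\Lambda=\overline\Lambda(\mathbf U_1)$. Note that $S\ge\Lambda>0$ almost surely.

Condition on $(\mathbf X_1,\mathbf U_1)$. A term of $S$ with $t=1$ and $m\neq1$ has conditional mean $\overline\Lambda$, because $\mathbf X_m$ is an independent draw from $\pi^n$. A term with $t\ne1$ has conditional mean $1$, because slot $t$ is silent. Thus
$$\boxed{\ \mathbb E[S\mid \mathbf X_1,\mathbf U_1]\le\Lambda+M\overline\Lambda+ML.\ }\tag{5}$$
We show that the first term dominates for Bob and the last term dominates for Willie.

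**Bob decodes.** Take $W=P$, and let $\varepsilon$ be the error probability of the optimal decoder. This decoder is at least as good as one that samples $(m,t)$ from the posterior. By (5) and conditional Jensen's inequality for $y\mapsto1/y$,
$$1-\mathbb E\varepsilon\ \ge\ \mathbb E\frac{\Lambda}{S}\ \ge\ \mathbb E\frac{\Lambda}{\Lambda+M\overline\Lambda+ML}.$$
By (3) and $\log L=o(s)$, the logarithms of $\Lambda$, $M\overline\Lambda$ and $ML$, divided by $s$, tend in probability to $aD_P$, $r$ and $r$. Since $aD_P>r$, the last fraction tends to $1$ in probability. It is bounded, so $\mathbb E\varepsilon\to0$.

**Willie does not detect.** Take $W=Q$. For a given codebook, let $R=S/(ML)=d\widehat Q/dQ_0^{nL}$, and let
$$\beta=\int\sqrt R\;dQ_0^{nL}=\int R^{-1/2}\,d\widehat Q\ \in[0,1]$$
be the Bhattacharyya coefficient. By Cauchy–Schwarz,
$$V=\frac12\int|\sqrt R-1|\,(\sqrt R+1)\,dQ_0^{nL}\le\frac12\sqrt{(2-2\beta)(2+2\beta)}=\sqrt{1-\beta^2}.$$
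By (5) and conditional Jensen's inequality for $y\mapsto y^{-1/2}$,
$$\mathbb E\beta=\mathbb E\Big(\frac S{ML}\Big)^{-1/2}\ \ge\ \mathbb E\Big(1+\frac{\overline\Lambda}L+\frac\Lambda{ML}\Big)^{-1/2}.$$
By (3) and (4), both $\overline\Lambda/L$ and $\Lambda/M$ tend to $0$ in probability. Hence $\mathbb E\beta\to1$.

For each $n$, choose a codebook for which $\varepsilon+(1-\beta)$ is at most its mean. These codes have $\varepsilon\to0$ and $V\to0$. ∎

## 4. Converse: proof of Theorem 1(b)

Take $a$ slightly larger than $\sqrt{2/\chi_Q}$, and choose constants $b,c$ with
$$aD_P<b<r,\qquad 1<c<a^2\chi_Q/2 .$$
Call a codeword *heavy* if $\rho>1$ and *light* otherwise. Let $h$ be the probability that Alice's codeword is heavy. By Lemma 2, the $o(1)$ terms below are uniform over codewords.

**Willie detects heavy words.** Take $W=Q$. Willie raises an alarm if $\overline\Lambda(\mathbf U_t)>L^c$ for some $t$. Under silence, Markov's inequality and the union bound show that the alarm has probability at most $L^{1-c}=o(1)$.

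For a heavy word, $\rho-\frac12\ge\frac{1+\rho}4$. If it is sent in slot $t$, then (2) gives
$$\frac{\log\overline\Lambda(\mathbf U_t)}{\log L}\ \ge\ \frac{1+\rho}2\Big(\frac{a^2\chi_Q}2+2\bar\eta\Big),$$
which exceeds $c$ with probability $1-o(1)$. Comparing the probabilities of an alarm under $\widehat Q$ and under silence, we get
$$V\ge h-o(1).\tag{6}$$

**Bob cannot decode light words.** Take $W=P$, and let $A_m$ be the set of observations that Bob decodes as $m$. Suppose a light word $\mathbf x_m$ is sent in slot $t$. The whole observation has density $\Lambda_{\mathbf x_m}(\mathbf U_t)$ with respect to $P_0^{nL}$. By (1), this density is at most $e^{bs}$ with probability $1-o(1)$. Therefore
$$\Pr(A_m\mid m,t)\le e^{bs}P_0^{nL}(A_m)+o(1).$$
Average over $(m,t)$, using the trivial bound $1$ for heavy words. The sets $A_m$ are disjoint, so
$$1-\varepsilon\le h+e^{bs}/M+o(1)=h+o(1).\tag{7}$$
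Together, (6) and (7) give $\varepsilon+V\ge1-o(1)$. ∎

This completes the proof of Theorem 1.

## 5. Comparison with the earlier proof

The proof in [1] treats the two channels separately, through eight lemmas and six appendices. The steps correspond as follows.

| Step | In [1] | Here |
|---|---|---|
| Reliability | Threshold decoding; Bernstein and Chernoff bounds | (5) and Jensen |
| Covertness | Soft covering; an expansion of the relative entropy of the slot mixture; Pinsker and triangle inequalities | (5) and Jensen |
| False alarms | Two tests; Bernstein and chi-square tail bounds | One test; Markov |
| Bound on $M$ | Subcode extraction; Fano; single-letter mutual information bounds | The change of measure (7) |

The proof also locates the missing factor $\sqrt2$. In the binary case, [1] bounds the relative entropy of the slot mixture by $\mathbb E\overline\Lambda/L$, where the mean is taken in the occupied slot. This mean is
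$$\mathbb E\overline\Lambda=(1+\alpha^2\chi_Q)^n=L^{a^2\chi_Q+o(1)}.$$
By (3), the typical value of $\overline\Lambda$ is only $L^{a^2\chi_Q/2+o(1)}$. Conditioning on the occupied slot in (5) lets us use the typical value, so $a$ can be larger by a factor $\sqrt2$. The same loss in a plain second-moment bound is familiar from the random energy model [10]. Our condition $a^2\chi_Q/2<1$ is the low-power form of the condition $n\,\mathrm{KL}(\overline Q\|Q_0)<\log L$ of [4], as anticipated in [1, Section VI-A].

## 6. Supplement: relative entropy and secret keys

Section VI-B of [1] considers a variant for binary channels, without the assumption $D_P>D_Q$. Alice and Bob share a uniform secret key with $K$ values, and the codeword is a function of the message and the key. The largest error probability over keys, $\varepsilon_{\max}$, must vanish. Covertness means $\lim\mathrm{KL}(\widehat Q\|Q_0^{nL})\le\delta$.

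It is shown there that the capacity again lies in $[C^*/\sqrt2,\,C^*]$. The optimal key throughput $\lim(\log K)/s$ at the lower endpoint is shown to be $(D_Q-D_P)^+/\sqrt{\chi_Q}$. Our argument gives the whole trade-off, in both cases. We keep $\varepsilon$ for the error probability averaged over keys.

**Theorem 3.** *Let $r>0$ and $\kappa\ge0$.*

*(a) If $r<C^*$ and $(r+\kappa)D_P>rD_Q$, there are codes with $M=\lceil e^{rs}\rceil$, $K\le\lceil e^{\kappa s}\rceil$, $\varepsilon_{\max}\to0$ and $\mathrm{KL}(\widehat Q\|Q_0^{nL})\to0$.*

*(b) If $r>C^*$ or $(r+\kappa)D_P<rD_Q$, every sequence of codes with $(\log M)/s\to r$ and $\limsup(\log K)/s\le\kappa$ has $\liminf(\varepsilon+V)\ge1$.*

*Proof of (a).* Take $a$ slightly larger than $r/D_P$, so that $aD_Q<r+\kappa$ and $a^2\chi_Q/2<1$. Put $K=\lceil e^{\kappa s}\rceil$ and draw $MK$ words independently from $\pi^n$. Bob knows the key, so $\mathbb E\varepsilon\to0$ as in Section 3.

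Willie faces a code of size $MK$. We use a fractional moment, as in Hayashi [11]. For $0<\theta\le1$, let
$$J=\int R^{1+\theta}\,dQ_0^{nL}=\int R^\theta\,d\widehat Q\ \ge1 .$$
The function $y^\theta$ is concave and subadditive. So (5), with $MK$ in place of $M$, gives
$$\mathbb EJ\le1+L^{-\theta}\,\mathbb E\overline\Lambda^{\theta}+(MK)^{-\theta}\,\mathbb E\Lambda^\theta.\tag{8}$$
In the binary case,
$$\mathbb E\Lambda^\theta=\Big(1-\alpha+\alpha\sum_u Q_1(u)^{1+\theta}Q_0(u)^{-\theta}\Big)^n,\qquad \mathbb E\overline\Lambda^\theta=\big(\mathbb E_{Q_0}(1+\alpha\psi)^{1+\theta}\big)^n .$$
In the Gaussian case, with $v=\alpha/\sigma_Q^2$,
$$\mathbb E\Lambda^\theta=\big(1-\theta(1+\theta)v\big)^{-n/2},\qquad \mathbb E\overline\Lambda^\theta=(1+v)^{-n\theta/2}(1-\theta v)^{-n/2}.$$
Expanding in $\alpha$ gives, in both cases,
$$\frac{\log\mathbb E\Lambda^\theta}s\to\theta a\,d_\theta,\qquad \frac{\log\mathbb E\overline\Lambda^\theta}{\log L}\to\theta(1+\theta)\frac{a^2\chi_Q}2 .$$
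Here $d_\theta$ is $(\sum Q_1^{1+\theta}Q_0^{-\theta}-1)/\theta$ or $(1+\theta)D_Q$ respectively, so $d_\theta\to D_Q$ as $\theta\downarrow0$. Fix $\theta$ so small that $ad_\theta<r+\kappa$ and $(1+\theta)a^2\chi_Q/2<1$. Then (8) gives $\mathbb EJ\to1$, and we can choose codebooks with $\varepsilon+(J-1)\to0$.

Delete the keys whose error probability exceeds $\sqrt\varepsilon$. They form a fraction at most $\sqrt\varepsilon$ of all keys. The new code has $\varepsilon_{\max}\to0$, and its density at Willie is at most $R/(1-\sqrt\varepsilon)$, so it still has $J\to1$. Finally, Jensen's inequality gives $\mathrm{KL}(\widehat Q\|Q_0^{nL})\le\theta^{-1}\log J\to0$.

*Proof of (b).* Whenever $aD_P<r$, inequality (7) holds uniformly for each key, and hence on average over keys. If $r>C^*$, we choose $a$ as in Section 4, and the proof of (6) is unchanged.

If $(r+\kappa)D_P<rD_Q$, take $a$ slightly larger than $(r+\kappa)/D_Q$, so that $aD_P<r$. Choose $b'$ with $r+\kappa<b'<aD_Q$. Willie now raises an alarm if $\Lambda_{\mathbf x}(\mathbf U_t)>e^{b's}$ for some codeword $\mathbf x$ and some slot $t$. Under silence this has probability at most $MKLe^{-b's}=o(1)$. If a heavy word $\mathbf x$ is sent in slot $t$, then (1) gives
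$$\frac{\log\Lambda_{\mathbf x}(\mathbf U_t)}s\ge\frac{1+\rho}2\,(aD_Q+2\eta),$$
which exceeds $b'$ with probability $1-o(1)$. So (6) holds again, and (6) and (7) finish the proof. ∎

By Pinsker's inequality, the relative entropy constraint keeps $V$ bounded away from $1$. Boundary values of $(r,\kappa)$ are reached by letting the parameters in (a) converge slowly with $n$. Hence the capacity of this variant is also $C^*$, and the optimal key throughput at any $0<r\le C^*$ is
$$r\,(D_Q/D_P-1)^+ .$$
At $r=C^*/\sqrt2$ this is the value found in [1].

## References

[1] S.-Y. Wang, K. S. K. Arumugam and M. R. Bloch, "Bounds on covert capacity with sub-exponential random slot selection," *IEEE Trans. Inf. Theory*, 2025, doi:10.1109/TIT.2025.3589575; arXiv:2409.07777.

[2] B. A. Bash, D. Goeckel and D. Towsley, "Covert communication gains from adversary's ignorance of transmission time," *IEEE Trans. Wireless Commun.* 15(12), 2016; arXiv:1403.1013.

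[3] K. S. K. Arumugam and M. R. Bloch, "Keyless asynchronous covert communication," *Proc. IEEE Information Theory Workshop*, 2016.

[4] V. Dani, V. Ramaiyan and D. Jalihal, "Covert communication over asynchronous channels with timing advantage," *Proc. IEEE Information Theory Workshop*, 2021.

[5] M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," *Proc. IEEE ISIT*, 2013; arXiv:1303.0696.

[6] M. H. Yassaee, "One-shot achievability via fidelity," *Proc. IEEE ISIT*, 2015.

[7] J. Hou and G. Kramer, "Informational divergence approximations to product distributions," 2013; arXiv:1302.0215.

[8] M. Tahmasbi and M. R. Bloch, "First- and second-order asymptotics in covert communication," *IEEE Trans. Inf. Theory* 65(4), 2019; arXiv:1703.01362.

[9] J. Wolfowitz, "The coding of messages subject to chance errors," *Illinois J. Math.* 1, 1957.

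[10] B. Derrida, "Random-energy model: an exactly solvable model of disordered systems," *Phys. Rev. B* 24, 1981.

[11] M. Hayashi, "Exponential decreasing rate of leaked information in universal random privacy amplification," *IEEE Trans. Inf. Theory* 57(6), 2011.
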